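# A short proof of the local limit theorems for inhomogeneous Markov chains

Claude

*Autonomous unpublished manuscript*

## Preface

### Setup and aim

Let $S_N=\sum_{n\le N}f_n(X_n,X_{n+1})$ be a uniformly bounded additive functional of a uniformly elliptic inhomogeneous Markov chain, and let $V_N=\operatorname{Var}(S_N)$. Dolgopyat and Sarig [DS] showed that only three things can prevent the formula

$$\mathbb P[S_N-z_N\in(a,b)]\sim\frac{e^{-z^2/2}}{\sqrt{2\pi V_N}}\,(b-a)\qquad\text{when }\ \frac{z_N-\mathbb E S_N}{\sqrt{V_N}}\to z .$$

They are lattice values, bounded variance, and reducibility to a lattice. The same holds for the moderate and large deviation versions of the formula. They also found the correct formulas in the lattice and reducible cases. No growth rate is required of $V_N$.

This paper gives a short proof of all these asymptotic formulas (Theorems 4.1–4.3), including the array and mixing versions. No lemma of [DS] and no central limit theorem is assumed. The structure constant criteria of [DS] and its applications are not treated.

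### How the proof works

We measure the distance of $\xi f$ from gradients modulo $2\pi$ by the **energy**

$$A_N(\xi)=\inf_{\theta}\sum_n\mathbb E\,\operatorname{dist}\big(\xi f_n(X_n,X_{n+1})+\theta_{n+1}(X_{n+1})-\theta_n(X_n),\,2\pi\mathbb Z\big)^2 .$$

The central estimate is $|\mathbb E e^{i\xi S_N}|\le Ce^{-cA_N(\xi)}$. It comes from one observation: the arguments of the conditional characteristic functions of the future are good candidates for $\theta_n$, and Pythagoras' theorem bounds their energy. A characteristic function which fails to decay therefore supplies its own reduction to a lattice. This removes the need for the hexagons, the ladder process, the gradient lemma and the reduction lemmas of [DS].

We also tilt each finite path by $e^{tS_N}$ directly. One third moment bound then gives the central limit theorem and the estimates on rate functions. It replaces the martingale central limit theorem, the projective metric and the analytic implicit function theorem.

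All regimes then follow from a single Fourier inversion. The reducible case needs no operator perturbation theory.

### Notes and references

The theorems and the terminology are those of [DS]. Our description of its proofs refers to the arXiv version. Independent summands were treated in [D]. Functionals of infinitely many coordinates are studied in [DH2] and [Ha] with complex transfer operators. Short characteristic function bounds for summands $f_n(X_n)$, under one-step lower ellipticity, appear in [MPP] and [HPW]. That setting excludes both gradients and the two-step condition considered here.

## 1. Additive functionals on Markov arrays

*We fix the hypotheses and check that exponential tilting preserves mixing.*

### 1.1 The basic setup

Row $N$ of a **Markov array** is a Markov chain $X_1,\dots,X_{k+1}$, where $k=k_N\uparrow\infty$. Its initial law is arbitrary. Its transition kernels are $p_n(x,y)\mu_{n+1}(dy)$, where the $\mu_n$ are probability measures. An **additive functional** $\mathsf f$ assigns to each row real measurable functions $f_n=f_n(X_n,X_{n+1})$, and $S_N=f_1+\dots+f_k$. The dependence of these objects on $N$ is suppressed. A **chain** is the case where $k=N$ and nothing else depends on $N$.

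We assume throughout that there are $\epsilon_0,K>0$ such that:

- **(E)** $0\le p_n\le1/\epsilon_0$ and $\int p_n(x,y)p_{n+1}(y,z)\,\mu_{n+1}(dy)\ge\epsilon_0$.
- **(B)** $|f_n|\le K$.

We write $\mathbb P_\nu$ when the initial law is replaced by $\nu$, and $\mathbb P_x$ when $\nu=\delta_x$.

A functional is **center-tight** if its sums become tight after subtracting suitable constants. The **algebraic range** $G_{alg}(\mathsf f)$ is the intersection of the closed subgroups of $\mathbb R$ such that every $f_n$ lies a.s. in one coset. The **essential range** is

$$G=G_{ess}(\mathsf f)=\bigcap\{G_{alg}(\mathsf g):\mathsf f-\mathsf g\text{ is center-tight}\}.$$

For chains, $\mathsf g$ must not depend on $N$. The functional $\mathsf f$ is

- **irreducible** if $G=G_{alg}(\mathsf f)$;
- **hereditary** if every subsequence of rows has essential range $G$;
- **stably hereditary** if it is hereditary after multiplying row $N$ by $1+\epsilon_N$, for every sequence $\epsilon_N\to0$.

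The limit theorems assume the following.

- **(G)** $G\neq\{0\}$, and either we have a chain, or we have an irreducible array which is hereditary if $G=\delta\mathbb Z$ and stably hereditary if $G=\mathbb R$.

Let $m_G$ be Lebesgue measure if $G=\mathbb R$, and $\delta$ times counting measure if $G=\delta\mathbb Z$.

If $G_{alg}=\delta\mathbb Z$, then each $f_n$ is purely atomic. The differences of its atoms lie in every group in the intersection defining $G_{alg}$, so $f_n$ lies a.s. in a coset of $\delta\mathbb Z$. In the irreducible case we therefore have $S_N\in\gamma_N+G$ for some constants $\gamma_N$.

We modify $f_n$ on a null set so that (B) and these coset conditions hold everywhere. This affects neither $\mathbb P$ nor $\mathbb P_x$ for almost every $x$. Statements about every $x$ refer to this version.

### 1.2 Changes of measure and mixing

Fix $R>0$. Let $\mathcal Q$ be the set of measures on rows of the form

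$$d\mathbb P^t_\nu=\frac{e^{tS_N}}{\mathbb E_\nu e^{tS_N}}\,d\mathbb P_\nu,\qquad |t|\le R,\quad\nu\text{ arbitrary}.$$

It contains $\mathbb P$. Each $Q\in\mathcal Q$ is Markov, because its density is a product of functions of consecutive pairs. In §§1–3, the constants $C,c>0$ and the implied constants depend only on $\epsilon_0,K,R$.

**Lemma 1.1.** *There is $\epsilon=\epsilon(\epsilon_0,K,R)\in(0,1)$ such that the following hold under every $Q\in\mathcal Q$.*

(a) *The joint law of $(X_j)_{j\le n}$ and $(X_j)_{j\ge n+2}$ is at least $\epsilon$ times the product of their laws.*

(b) *For $3\le n\le k$, the law of $(X_n,X_{n+1})$ has a density in $[C^{-1},C]$ with respect to its law under $\mathbb P$.*

(c) *If $Y$ is a centered function of $(X_j)_{j\ge n+r}$ and $1\le p\le\infty$, then*
$$\|\mathbb E_Q(Y\mid X_1,\dots,X_n)\|_p\le(1-\epsilon)^{\lfloor r/2\rfloor}\|Y\|_p.$$
*The same holds with time reversed.*

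(d) *$\operatorname{Var}_Q\sum h_n\le C\sum\operatorname{Var}_Q h_n$ for all square integrable $h_n=h_n(X_n,X_{n+1})$.*

*Proof.* By (E) and (B), the kernel

$$\kappa_n(x,z)=\int e^{tf_n(x,y)+tf_{n+1}(y,z)}p_n(x,y)p_{n+1}(y,z)\,\mu_{n+1}(dy)$$

takes values in $[C^{-1},C]$. The joint law in (a) is $\kappa_n(x_n,x_{n+2})$ times a product measure, which gives (a).

The density of $(X_n,X_{n+1})$ with respect to $\mu_n\otimes\mu_{n+1}$ has the form $\alpha(x)e^{tf_n(x,y)}p_n(x,y)\beta(y)$. Here $\alpha$ is an integral of $\kappa_{n-2}(\cdot,x)$. The function $\beta$ is an integral of $\kappa_{n+1}(y,\cdot)$, or lies in $[e^{-RK},e^{RK}]$ if $n\ge k-1$. So $\alpha$ and $\beta$ vary by bounded factors. Since $\iint p_n=1$, the density is within a bounded factor of $p_n$. This also applies to $\mathbb P$, which gives (b).

By (a), the law of $(X_n,X_{n+2})$ is $\epsilon$ times the product of its marginals, plus $1-\epsilon$ times another coupling of them. Conditioning two steps away, in either direction, therefore contracts centered functions by $1-\epsilon$ in $L^p$. Iterating gives (c). Summing covariances with (c) for $p=2$ gives (d). ∎

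By (a) and Fubini's theorem, for measurable $\psi\ge0$ there is a state $y$ with

$$\mathbb E\,\psi(X_n,y)\le\epsilon^{-1}\,\mathbb E\,\psi(X_n,X_{n+2}).\tag{1.1}$$

## 2. Moments and the central limit theorem

*A bound on the third moment, uniform over the tilted measures, controls the moment generating function.*

### 2.1 Main results

Let $\Lambda(t)=\log\mathbb Ee^{tS_N}$ and $\Lambda_\nu(t)=\log\mathbb E_\nu e^{tS_N}$.

**Lemma 2.1.** *Let $Q\in\mathcal Q$. There are functions $a_n(X_n)$ with $|a_n|\le C$ such that the variables $d_n=f_n-\mathbb E_Qf_n+a_{n+1}-a_n$ satisfy $\sum_{n=1}^k\mathbb E_Qd_n^2\le\operatorname{Var}_QS_N$. Moreover,*
$$|\mathbb E_Q(S_N-\mathbb E_QS_N)^3|\le C\operatorname{Var}_QS_N .$$

**Proposition 2.2.**

(a) *If $V_N>0$, then $\Lambda''(t')=e^{O(|t-t'|)}\Lambda''(t)$ on $[-R,R]$.*

(b) *$|\Lambda_\nu'-\Lambda'|\le C$ on $[-R,R]$, for every $\nu$.*

(c) *Suppose $V_N\to\infty$. Let $Q=\mathbb P^{t_N}_{\nu_N}$ with $t_N$ bounded, and put*
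$$\sigma_N^2=\Lambda''(t_N),\qquad T_N=(S_N-\Lambda'(t_N))/\sigma_N.$$
*Fix $M$ and $s\in\mathbb R$. For uniformly bounded $W_N=W_N(X_1,\dots,X_M)$ and $v_N=v_N(X_{k+1})$,*
$$\mathbb E_Q[e^{isT_N}W_Nv_N]=e^{-s^2/2}\,\mathbb E_Q[W_Nv_N]+o(1).$$

### 2.2 Proofs

*Proof of Lemma 2.1.* All expectations are under $Q$. Put $\bar f_j=f_j-\mathbb Ef_j$ and $a_n=\sum_{j\ge n}\mathbb E(\bar f_j\mid X_n)$, so that $a_{k+1}=0$. By Lemma 1.1(c), $|a_n|\le C$. The martingale

$$M_n=\mathbb E(S_N-\mathbb ES_N\mid X_1,\dots,X_{n+1})=\sum_{j\le n}\bar f_j+a_{n+1}$$

has bounded increments $d_n$ and starts at $d_0:=a_1$. Hence $\operatorname{Var}S_N=\sum_{n=0}^k\mathbb Ed_n^2$. By the martingale and Markov properties,

$$\mathbb EM_k^3=\sum_{n=0}^k\mathbb Ed_n^3+3\sum_{n=1}^k\mathbb E\big[\mathbb E(M_{n-1}\mid X_n)\,d_n^2\big].$$

The time-reversed form of Lemma 1.1(c) gives $|\mathbb E(M_{n-1}\mid X_n)|\le C$. So $|\mathbb EM_k^3|\le C\sum\mathbb Ed_n^2$. ∎

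*Proof of Proposition 2.2.* (a) The derivatives $\Lambda''$ and $\Lambda'''$ are the second and third central moments of $S_N$ under the tilted measure. Thus $|\Lambda'''|\le C\Lambda''$ by Lemma 2.1.

(b) Take $\nu=(\delta_x+\delta_{x'})/2$ and $Q=\mathbb P^t_\nu$ in the preceding proof. Then $|\Lambda_x'(t)-\Lambda_{x'}'(t)|=|a_1(x)-a_1(x')|\le C$. Both $\Lambda'(t)$ and every $\Lambda_\nu'(t)$ are averages of the numbers $\Lambda'_x(t)$.

(c) Take $R\ge\sup|t_N|+1$. By (a), $\sigma_N^2\asymp V_N\to\infty$. By (b) and then (a), for fixed real $u$,

$$\log\mathbb E_Qe^{uT_N}=\Lambda\Big(t_N+\frac u{\sigma_N}\Big)-\Lambda(t_N)-\frac u{\sigma_N}\Lambda'(t_N)+O\Big(\frac{|u|}{\sigma_N}\Big)\longrightarrow\frac{u^2}2 .$$

So $T_N$ converges in law to the standard Gaussian.

Fix $r$, and delete from $T_N$ the summands with $n<M+r$ or $n>k-r$. This changes $T_N$ by $o(1)$, uniformly. Lemma 1.1(c), applied across the two gaps, gives

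$$\mathbb E_Q[e^{isT_N}W_Nv_N]=e^{-s^2/2}\,\mathbb E_QW_N\,\mathbb E_Qv_N+O\big((1-\epsilon)^{r/2}\big)+o(1).$$

It also gives $\mathbb E_Q[W_Nv_N]=\mathbb E_QW_N\,\mathbb E_Qv_N+o(1)$. Let $N\to\infty$, and then $r\to\infty$. ∎

### 2.3 Notes and references

The martingale is Gordin's [G]. It is used in [SV] and [DS] to prove Dobrushin's central limit theorem [Dob]. Cumulant bounds of order $V_N$ for these chains are known [DH1]. Tilting is Cramér's method [C], and (c) is mixing in the sense of Rényi [R].

## 3. The energy and the essential range

*The energy bounds the characteristic function, and the frequencies at which it stays bounded form the dual of the essential range.*

### 3.1 Main results

Let $\langle x\rangle\in[-\pi,\pi)$ be the representative of $x$ modulo $2\pi$. Given $\xi\in\mathbb R$ and real measurable functions $\theta_n=\theta_n(X_n)$, put

$$h_n=\langle\xi f_n+\theta_{n+1}-\theta_n\rangle,\qquad A_N(\xi)=\inf_\theta\sum_{n=1}^k\mathbb Eh_n^2 .$$

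The energy $A_N$ is always computed under $\mathbb P$. Let $\xi_0=1/(8K)$.

**Lemma 3.1.** *If $Q\in\mathcal Q$ and $|v|\le1$, then*
$$|\mathbb E_Q[e^{i\xi S_N}v(X_{k+1})]|\le Ce^{-cA_N(\xi)}.$$
*For $Q=\mathbb P$ this does not require* (B).

**Lemma 3.2.**

(a) *$\sqrt{A_N}$ is even and subadditive. This does not require* (B).

(b) *$A_N(\xi)\le\xi^2V_N$ for all $\xi$.*

(c) *$A_N(\xi)\ge c\,\xi^2V_N-C$ for $|\xi|\le\xi_0$.*

In particular, $\sqrt{A_N}$ is Lipschitz with constant $\sqrt{V_N}$.

**Proposition 3.3.** *Let $H=\{\xi:\sup_NA_N(\xi)<\infty\}$.*

(a) *For a chain and $\xi\in H$, there is a single sequence $(\theta_n)_{n\ge1}$ with $\sum_{n\ge1}\mathbb Eh_n^2<\infty$.*

(b) *$H=\{\xi:e^{i\xi u}=1\text{ for all }u\in G\}$. Also, $G=\{0\}$ if and only if $V_N$ is bounded.*

(c) *Under* (G), *$V_N\to\infty$, and $A_N\to\infty$ uniformly on compact subsets of $\mathbb R\setminus H$.*

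### 3.2 Proofs

*Proof of Lemma 3.1.* Define

$$u_n=\mathbb E_Q\big[e^{i\xi(f_n+\dots+f_k)}v(X_{k+1})\mid X_n\big],\qquad r_n=e^{i\xi f_n}u_{n+1}-u_n,\qquad w_n=\mathbb E_Q|u_n|^2,$$

with $u_{k+1}=v$. Since $u_n=\mathbb E_Q(e^{i\xi f_n}u_{n+1}\mid X_n)$, Pythagoras' theorem gives

$$\mathbb E_Q|r_n|^2=w_{n+1}-w_n.$$

Hence $w_1\le\dots\le w_{k+1}\le1$. The quantity to be estimated is $|\mathbb E_Qu_1|\le\sqrt{w_1}$, so we may assume $w_1>0$.

Choose $\theta_n=\arg u_n$, with $\arg0=0$. All complex numbers $a,b$ satisfy $|a|\,|\langle\arg a-\arg b\rangle|\le\pi|a-b|$. Therefore $|u_{n+1}||h_n|\le\pi|r_n|$. Also $\big||u_{j+1}|-|u_j|\big|\le|r_j|$ and $|h_n|\le\pi$. So for $n\le k-2$,

$$|u_{n+3}|\,|h_n|\le\pi(|r_n|+|r_{n+1}|+|r_{n+2}|).$$

The two factors on the left depend on $X_{n+3}$ and on $(X_n,X_{n+1})$ respectively. Square, and apply Lemma 1.1(a):

$$\epsilon\,w_{n+3}\,\mathbb E_Qh_n^2\le3\pi^2(w_{n+3}-w_n).$$

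Since $1-x\le\log(1/x)$, we get $\mathbb E_Qh_n^2\le C\log(w_{n+3}/w_n)$. The sum of these logarithms telescopes. By Lemma 1.1(b),

$$A_N(\xi)\le4\pi^2+C\sum_{n=3}^{k-2}\mathbb E_Qh_n^2\le4\pi^2+C\log(1/w_1).$$

Rearranging proves the lemma. For $Q=\mathbb P$, the constant $\epsilon$ does not depend on $\mathsf f$. ∎

*Proof of Lemma 3.2.* (a) Negate or add the functions $\theta_n$. Then use $|\langle x+y\rangle|\le|\langle x\rangle|+|\langle y\rangle|$ and Minkowski's inequality.

(b) In the notation of Lemma 2.1 with $Q=\mathbb P$, take $\theta_n=\xi(a_n-\sum_{j<n}\mathbb Ef_j)$. Then $h_n=\langle\xi d_n\rangle$.

(c) Take any $\theta$, and put $e_n=\mathbb Eh_n^2$. Modulo $2\pi$,

$$\theta_{n+2}-\theta_n\equiv h_n+h_{n+1}-\xi(f_n+f_{n+1}).$$

Since $|\xi f_j|\le\frac18$, Chebyshev's inequality gives $\mathbb P(|\langle\theta_{n+2}-\theta_n\rangle|>1)\le C(e_n+e_{n+1})$. By (1.1), there are constants $c_n$ such that $\vartheta_n=\langle\theta_n-c_n\rangle$ satisfies

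$$\mathbb P(|\vartheta_n|>1)\le C(e_n+e_{n+1})\qquad(n\le k-1).$$

Put $c_k=c_{k+1}=0$.

The variable $g_n=\xi f_n+\vartheta_{n+1}-\vartheta_n-h_n$ is bounded by $3\pi+1$ and takes values in one coset of $2\pi\mathbb Z$. Where $|\vartheta_n|,|\vartheta_{n+1}|,|h_n|\le1$, we have $|g_n|\le3+\frac18<\pi$. So $g_n$ is constant on that event, and

$$\operatorname{Var}g_n\le C(e_n+e_{n+1}+e_{n+2})\qquad(n\le k-2).$$

The last two variances are bounded. Finally, $\xi S_N=\sum g_n+\sum h_n+\vartheta_1-\vartheta_{k+1}$. Lemma 1.1(d) gives $\xi^2V_N\le C(1+\sum e_n)$. Take the infimum over $\theta$. ∎

*Proof of Proposition 3.3.* (a) The sequence $A_N(\xi)$ increases to a finite limit $A_\infty$. Restricting $\theta$ to two time intervals shows that

$$\inf_\theta\sum_{n=m}^N\mathbb Eh_n^2\le A_\infty-A_{m-1}(\xi)\qquad\text{for all }N\ge m.$$

So we can choose $m_1<m_2<\cdots$ and sequences $\theta^j$, with corresponding $h^j$, such that

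$$\sum_{n=m_j}^{m_{j+1}+1}\mathbb E(h^j_n)^2<2^{-j}.$$

Let $m=m_{j+1}$ and $q_n=\theta_n^j-\theta_n^{j+1}$. Then

$$q_{m+2}-q_m\equiv h^j_m+h^j_{m+1}-h^{j+1}_m-h^{j+1}_{m+1}\pmod{2\pi}.$$

By (1.1), there is a constant $c_j$ with $\mathbb E\langle q_m-c_j\rangle^2\le C2^{-j}$. Adding a constant to $\theta^{j+1}$ does not change $h^{j+1}$. Doing this for $j=1,2,\dots$ in turn, we may assume every $c_j=0$.

Set $\theta_n=\theta_n^j$ for $m_j\le n<m_{j+1}$, and $\theta_n=0$ for $n<m_1$. For $m_j\le n<m_{j+1}$ we have $h_n=h_n^j$, except at $n=m-1$, where $|h_n|\le|h_n^j|+|\langle q_m\rangle|$. Thus $\sum\mathbb Eh_n^2<\infty$.

(b) **Claim.** *A number $\xi\ne0$ lies in $H$ if and only if $\mathsf f=\mathsf g+\mathsf f'$, where $\mathsf f'$ is center-tight and each $g_n$ lies a.s. in a coset of $\frac{2\pi}\xi\mathbb Z$.*

Suppose $\xi\in H$. Choose $\theta$ with $\sum\mathbb Eh_n^2$ bounded in $N$, using (a) in the case of a chain. Put

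$$f'_n=(h_n+\langle\theta_n\rangle-\langle\theta_{n+1}\rangle)/\xi.$$

Then $f_n-f_n'\in\frac{2\pi}\xi\mathbb Z$, and the sums of $\mathsf f'$ have bounded variance by Lemma 1.1(d).

Conversely, suppose such a decomposition is given. Then $\mathsf f$ and $\mathsf f'$ have the same energy at $\xi$, since constants can be absorbed into $\theta$. By center-tightness, there is an integer $j\ge1$ with $|\mathbb Ee^{i(\xi/j)S_N(\mathsf f')}|\ge\frac12$ for all $N$. By Lemma 3.1, the energy of $\mathsf f'$ is bounded at $\xi/j$. By subadditivity it is bounded at $\xi$. This proves the claim.

The proper closed subgroups of $\mathbb R$ are $\{0\}$ and the groups $\frac{2\pi}\xi\mathbb Z$, and $\{0\}$ is the intersection of the latter. So the claim gives

$$G=\{u:e^{i\xi u}=1\text{ for all }\xi\in H\}.$$

By Lemma 3.2, $H$ is a group. It equals $\mathbb R$ if $V_N$ is bounded, and otherwise it meets $[-\xi_0,\xi_0]$ only at $0$. Hence $H$ is closed, and (b) follows.

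(c) Since $H\ne\mathbb R$, the divergence of $V_N$ will follow from that of $A_N$ by Lemma 3.2(b).

For a chain, $A_N$ is continuous in $\xi$ and nondecreasing in $N$, so Dini's theorem applies.

For an array, suppose the statement fails. Then there are $N_j\uparrow\infty$ and $\xi_j\to\xi\notin H$ with $A_{N_j}(\xi_j)$ bounded.

*Case 1: $G=\mathbb R$.* Multiply row $N_j$ by $\xi_j/\xi$ for even $j$, and leave all other rows unchanged. The new array is hereditary. Its rows $N_{2j}$ have bounded energy at $\xi\neq0$, so by (b) their essential range is not $\mathbb R$. Its rows $N_{2j+1}$ are unchanged, so their essential range is $\mathbb R$. This is a contradiction.

*Case 2: $G=G_{alg}=\delta\mathbb Z$.* Now $A_N$ has period $2\pi/\delta$. By the pigeonhole principle, there is an integer $q\ge1$ with $q\xi\equiv\eta\pmod{2\pi/\delta}$ and $|\eta|<\xi_0$. Put $\eta_j=\eta+q(\xi_j-\xi)$. Then $A_{N_j}(\eta_j)\le q^2A_{N_j}(\xi_j)$, so $\eta_j^2V_{N_j}$ is bounded by Lemma 3.2(c).

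Whether or not $\eta=0$, we have $|\eta_j-\eta|\le|\eta_j|$ for large $j$. Thus $|\xi_j-\xi|\sqrt{V_{N_j}}$ is bounded. By the Lipschitz property, $A_{N_j}(\xi)$ is bounded too. Heredity and (b) now give $\xi\in H$, a contradiction. ∎

### 3.3 Notes and references

The energy is a Markov analogue of Mukhin's distance from a lattice for independent summands [M]. It takes over the role of the structure constants of [DS], where $H$ is called the co-range. Subadditivity of such distances is a familiar tool in concentration estimates [Hal].

Replacing a function by its phase, with the error controlled by mixing, has a counterpart in the Cheeger inequalities for connection Laplacians [BSS]. Gluing of transfer functions is also used in [DH2]. We do not know of an earlier appearance of the argument for Lemma 3.1 in local limit theory.

## 4. The local limit theorems

*All the asymptotic formulas are special cases of one proposition.*

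### 4.1 Main results

Throughout this section we assume (E), (B) and (G). By Proposition 3.3, $V_N\to\infty$. Fix a bounded interval $(a,b)$, and let $\mathfrak A_N$ be measurable sets with $\mathbb P(X_{k+1}\in\mathfrak A_N)$ bounded away from zero. Taking $\mathfrak A_N$ to be the whole state space removes the conditioning below.

**Theorem 4.1 (local deviations).** *Let $\mathsf f$ be irreducible. Suppose $z_N\in\gamma_N+G$ and $(z_N-\mathbb ES_N)/\sqrt{V_N}\to z$. For arbitrary initial laws $\nu_N$, and for $\phi\in C_c(\mathbb R)$ or $\phi=1_{(a,b)}$,*

$$\sqrt{2\pi V_N}\;\mathbb E_{\nu_N}[\phi(S_N-z_N)\mid X_{k+1}\in\mathfrak A_N]\longrightarrow e^{-z^2/2}\int\phi\,dm_G .$$

For rows with $V_N>0$, let $\mathcal I_N$ be the Legendre transform of $\mathcal F_N=\Lambda/V_N$. For $R>0$, let

$$J_N=[\mathcal F_N'(-R)-\mathcal F_N'(0),\ \mathcal F_N'(R)-\mathcal F_N'(0)].$$

**Theorem 4.2 (moderate and large deviations).** *Let $\mathsf f$ be irreducible and $R>0$. There are a constant $C$ and functions $\tau_N(\eta)$ and $\rho_N(x,\eta)>0$, defined for $\eta\in J_N$, with the following properties.*

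(a) *$J_N\supset[-C^{-1},C^{-1}]$ and $\tau_N(0)=0$. For $\eta\neq0$ we have $C^{-1}\le\tau_N(\eta)/\eta\le C$. Also $|\log\rho_N(x,\eta)|\le C|\eta|\le C^2$.*

(b) *Suppose $z_N\in\gamma_N+G$ and $\eta_N:=(z_N-\mathbb ES_N)/V_N\in J_N$. Then, uniformly in $x$,*

$$\mathbb P_x[S_N-z_N\in(a,b)]=\frac{e^{-V_N\mathcal I_N(z_N/V_N)}}{\sqrt{2\pi V_N}}\,\rho_N(x,\eta_N)\Big(\int_{(a,b)}e^{-u\tau_N(\eta_N)}\,m_G(du)+o(1)\Big).$$

(c) *If moreover $\eta_N\to0$, then $\rho_N(x,\eta_N)\to1$, the integral tends to $m_G((a,b))$, and*
$$V_N\mathcal I_N(z_N/V_N)=(1+o(1))\,\frac{(z_N-\mathbb ES_N)^2}{2V_N}.$$

**Theorem 4.3 (the reducible case).** *Consider a chain with $G=\delta\mathbb Z$, $\delta>0$, not necessarily irreducible. There are variables $b_N(X_1,X_{N+1})$ and $\mathfrak F(X_1,X_2,\dots)$, with values in $[0,\delta)$, with the following property. If $z_N\in\delta\mathbb Z$ and $(z_N-\mathbb ES_N)/\sqrt{V_N}\to z$, then for every $x$ and every $\phi\in C_c(\mathbb R)$,*

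$$\sqrt{2\pi V_N}\;\mathbb E_x[\phi(S_N-z_N-b_N)\mid X_{N+1}\in\mathfrak A_N]\longrightarrow e^{-z^2/2}\,\delta\sum_{m\in\mathbb Z}\mathbb E_x\,\phi(m\delta+\mathfrak F).$$

### 4.2 Proofs

Write $\phi_G(y)=\int\phi(y+u)\,m_G(du)$.

**Proposition 4.4.** *Let $Q=\mathbb P_{\nu_N}^{t_N}$ with $t_N$ bounded, and let $\sigma_N^2=\Lambda''(t_N)$. Let $v_N$ and $z_N$ be measurable functions of $X_{k+1}$, with $z_N$ real. Suppose $|v_N|\le1$ and $(z_N-\Lambda'(t_N))/\sigma_N\to z$ uniformly. Then for $\phi\in C_c(\mathbb R)$,*

$$\sqrt{2\pi}\,\sigma_N\,\mathbb E_Q[\phi(S_N-z_N)v_N]=e^{-z^2/2}\,\mathbb E_Q[\phi_G(S_N-z_N)v_N]+o(1).$$

*Proof.* Constants may now depend on all the data except $N$. Recall that $\sigma_N^2\asymp V_N$.

**Step 1: test functions.** Call $\phi$ *band-limited* if it is continuous, decays like $O(u^{-2})$, and $\hat\phi(\xi)=\int e^{-i\xi u}\phi(u)\,du$ has compact support. It suffices to treat such $\phi$.

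Indeed, the function

$$\chi(u)=\frac{\sin^2u}{u^2}+\frac{\sin^2(u+1)}{(u+1)^2}$$

is positive and band-limited. Given $\phi\in C_c(\mathbb R)$ and $\beta>0$, convolve $\phi/\chi$ with a narrow Fejér kernel and multiply by $\chi$. The result is band-limited and differs from $\phi$ by at most $\beta\chi$. The proposition for $\chi$, with $v_N=1$, shows that this substitution changes both sides by $O(\beta)$.

For band-limited $\phi$, Fourier inversion turns the left side into

$$\frac{\sigma_N}{\sqrt{2\pi}}\int\hat\phi(\xi)\Psi_N(\xi)\,d\xi,\qquad\Psi_N(\xi)=\mathbb E_Q[e^{i\xi(S_N-z_N)}v_N].$$

By Lemma 3.1, $|\Psi_N|\le Ce^{-cA_N}$. We split the support of $\hat\phi$ into finitely many pieces of two kinds. The first are the disjoint intervals $|\xi-\zeta|<\xi_0/2$ with $\zeta\in H$. The second are contained in compact intervals of length at most $\xi_0$ which avoid $H$.

**Step 2: frequencies away from $H$.** Let $I$ be an interval of the second kind, and let $\xi^*$ minimize $A_N$ on $I$. For $\xi\in I$, Lemma 3.2 gives

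$$c(\xi-\xi^*)^2V_N-C\le A_N(\xi-\xi^*)\le2A_N(\xi)+2A_N(\xi^*)\le4A_N(\xi).$$

Averaging this with $A_N(\xi)\ge A_N(\xi^*)$ yields

$$\sigma_N\int_I|\Psi_N|\le Ce^{-cA_N(\xi^*)}\,\sigma_N\int_{\mathbb R}e^{-c\eta^2V_N}\,d\eta\le Ce^{-cA_N(\xi^*)}.$$

This tends to zero by Proposition 3.3(c).

**Step 3: frequencies near $\zeta\in H$.** We claim that for fixed $s$,

$$\Psi_N(\zeta+s/\sigma_N)=e^{-isz-s^2/2}\,\Psi_N(\zeta)+o(1).\tag{4.1}$$

The left side equals $e^{-isz}\,\mathbb E_Q[e^{isT_N}e^{i\zeta S_N}e^{-i\zeta z_N}v_N]+o(1)$. In the irreducible case $e^{i\zeta S_N}$ is constant, so Proposition 2.2(c) gives (4.1).

For a chain, take $\theta$ from Proposition 3.3(a) with $\xi=\zeta$. For $3\le M\le N$,

$$\zeta S_N\equiv\Big(\theta_1+\sum_{n<M}h_n\Big)-\theta_{N+1}+\sum_{n=M}^Nh_n\pmod{2\pi}.$$

By Lemma 1.1(b) and (d), the last sum has $Q$-variance at most $C\sum_{n\ge M}\mathbb Eh_n^2$. Replace this sum by its $Q$-mean. Then $e^{i\zeta S_N}$ becomes a function of $X_1,\dots,X_M$ times a function of $X_{N+1}$, with an $L^1(Q)$ error which tends to zero as $M\to\infty$, uniformly in $N$. Apply Proposition 2.2(c) and let $M\to\infty$. This proves (4.1).

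For $|\eta|\le\xi_0$, Lemma 3.2 gives

$$A_N(\zeta+\eta)\ge\tfrac12A_N(\eta)-A_N(\zeta)\ge c\eta^2V_N-C.$$

So $|\Psi_N(\zeta+s/\sigma_N)|\le Ce^{-cs^2}$ for $|s|\le\xi_0\sigma_N$. By (4.1) and dominated convergence, the interval around $\zeta$ contributes $e^{-z^2/2}\hat\phi(\zeta)\Psi_N(\zeta)+o(1)$.

**Step 4: summation.** It remains to observe that $\sum_{\zeta\in H}\hat\phi(\zeta)e^{i\zeta y}=\phi_G(y)$. For $G=\mathbb R$ both sides equal $\int\phi$. For $G=\delta\mathbb Z$ this is Poisson's summation formula. ∎

*Proof of Theorem 4.1.* Apply Proposition 4.4 with $t_N=0$ and $v_N=1_{\mathfrak A_N}$. Since $S_N-z_N\in G$, we have $\phi_G(S_N-z_N)=\int\phi\,dm_G$. Divide by $\mathbb P_{\nu_N}(X_{k+1}\in\mathfrak A_N)$, which is bounded below by Lemma 1.1(b).

To pass to $1_{(a,b)}$ when $G=\mathbb R$, squeeze it between continuous functions. When $G=\delta\mathbb Z$, choose $\phi\in C_c(\mathbb R)$ which agrees with it on $G$. ∎

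*Proof of Theorem 4.2.* For $\eta\in J_N$, let $t=\tau_N(\eta)\in[-R,R]$ be the solution of $\Lambda'(t)-\Lambda'(0)=\eta V_N$. Put

$$\rho_N(x,\eta)=e^{\Lambda_x(t)-\Lambda(t)}\sqrt{V_N/\Lambda''(t)} .$$

By Proposition 2.2, $\Lambda''(u)=e^{O(|u|)}V_N$ and $\Lambda_x(u)-\Lambda(u)=O(|u|)$ on $[-R,R]$. Hence $\eta=te^{O(|t|)}$ and $\rho_N=e^{O(|t|)}$. This proves (a).

Now let $t=t_N=\tau_N(\eta_N)$, so that $z_N=\Lambda'(t)$. Then

$$V_N\mathcal I_N(z_N/V_N)=tz_N-\Lambda(t)=\int_0^tu\,\Lambda''(u)\,du=\tfrac12V_N\eta_N^2\,e^{O(|\eta_N|)} .$$

Together with (a), this proves (c).

For (b), let $x=x_N$ be arbitrary and let $Q=\mathbb P_x^t$. By the definition of $Q$,

$$\mathbb P_x[S_N-z_N\in(a,b)]=e^{\Lambda_x(t)-tz_N}\,\mathbb E_Q\big[e^{-t(S_N-z_N)}1_{(a,b)}(S_N-z_N)\big].$$

It suffices to argue along subsequences on which $t_N$ converges. Then $e^{-t_Nu}$ converges uniformly on $(a,b)$. Apply Proposition 4.4 with $z=0$ and $v_N=1$, and pass to the interval as in the preceding proof. The last expectation equals

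$$(2\pi\Lambda''(t))^{-1/2}\Big(\int_{(a,b)}e^{-tu}\,m_G(du)+o(1)\Big).$$

Collecting the factors gives (b). ∎

*Proof of Theorem 4.3.* Take $\theta$ from Proposition 3.3(a) with $\xi=\zeta=2\pi/\delta$. By Lemma 1.1(d), the series $\sum(h_n-\mathbb Eh_n)$ converges in $L^2(\mathbb P)$. By Lemma 1.1(b) and the Markov property, the law of $(X_n)_{n\ge3}$ under $\mathbb P_x$ has a bounded density with respect to its law under $\mathbb P$. So the series converges in every $L^2(\mathbb P_x)$, to one function of the path.

Define $b_N,\mathfrak F\in[0,\delta)$ by

$$\zeta b_N\equiv\theta_1(X_1)-\theta_{N+1}(X_{N+1})+\sum_{n\le N}\mathbb Eh_n,\qquad\zeta\mathfrak F\equiv\sum_{n\ge1}(h_n-\mathbb Eh_n)\pmod{2\pi}.$$

Then $\zeta(S_N-z_N-b_N)\equiv\sum_{n\le N}(h_n-\mathbb Eh_n)$ modulo $2\pi$. Since $\phi_G$ is continuous and $\delta$-periodic,

$$\phi_G(S_N-z_N-b_N)\to\phi_G(\mathfrak F)\quad\text{in }L^1(\mathbb P_x).$$

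Under $\mathbb P_x$, the shift $z_N+b_N$ is a function of $X_{N+1}$. Proposition 4.4 therefore applies with this shift, with $t_N=0$ and with $v_N=1_{\mathfrak A_N}$.

Approximate $\phi_G(\mathfrak F)$ in $L^1(\mathbb P_x)$ by bounded functions of finitely many coordinates. Lemma 1.1(c) then gives

$$\mathbb E_x[\phi_G(\mathfrak F)v_N]=\mathbb E_x[\phi_G(\mathfrak F)]\,\mathbb E_xv_N+o(1).$$

Divide by $\mathbb E_xv_N$, which is bounded below. ∎

### 4.3 Notes and references

Theorem 4.1 contains the irreducible local limit theorems of [DS, §4.1], for chains and arrays, and their mixing versions. Theorem 4.2 contains the asymptotic formulas of [DS, §§6.2.3–6.2.4]. Theorem 4.3 is the theorem of [DS, §5.1.2], where the bound on the shift is $|b_N|\le9\delta$.

Band-limited test functions are classical in this subject [St], [B]. Step 2 adapts the device of [DS, §4.2] of centering each short frequency interval at its worst point. The use of Poisson summation in the reducible case also follows [DS].
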